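\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\IN{{\mathbb{N}}}
\def\Baire{{\IN^\IN}}
\def\MM{{\mathcal M}}
\def\Wpt{{\mathcal W}_{\rm ptW}}
\def\TO{\Longrightarrow}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\id{{\rm id}}
\def\dom{{\rm dom}}
\def\leqW{\leq_{\rm W}}
\def\leqM{\leq_{\rm M}}
\def\leqP{\leq_{\rm ptW}}
\def\equivP{\equiv_{\rm ptW}}
\newcommand{\pc}[1]{\widehat{\overline{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weihrauch goes Brouwerian, Pointwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka and Gherardi showed that completion followed by parallelization turns the
Weihrauch lattice into a Brouwer algebra. We give a short proof of this theorem
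directly from the definitions. It rests on a normal form: all parallelized total
Weihrauch reductions can be made to ask the same question, so that the reducibility
becomes Medvedev reducibility with the input as a parameter. The algebraic operations
are then Medvedev's operations, applied pointwise, and the law of implication is
currying. Total Weihrauch reducibility, the calculus of closure operators and the
algebra of the Weihrauch lattice are not needed. The embedding of the Medvedev algebra
follows in a few lines, and with it the identification of the theory as Jankov logic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Weihrauch reducibility $\leqW$ compares mathematical problems by asking whether one can
be solved uniformly with a single application of another; see \cite{BGP21} for a survey.
Since a reduction resembles a constructive proof of an implication, it is natural to ask
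whether the degrees form a Brouwer algebra, as the Medvedev degrees do \cite{Med55}.
Higuchi and Pauly \cite{HP13} showed that they do not, even after parallelization
$g\mapsto\widehat{g}$. Brattka and Gherardi \cite{BG20} found the missing ingredient,
the completion $g\mapsto\overline{g}$. They proved that the degrees of the relation
\[f\leqP g:\iff f\leqW\pc{g},\]
with a top element attached, form a Brouwer algebra $\Wpt$.

Their proof, the only one of which we are aware, has several layers, each of independent
interest. Precomplete representations are used to set up total Weihrauch reducibility,
which shows that completion is a closure operator. Completion is proved to be compatible
with parallelization, and the lattice structure is transferred from the Weihrauch lattice
along the composite closure operator. Finally, a multiplicative implication is shown to be
a co-residual of the product for complete parallelizable problems, and the product is
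identified with the supremum.

In this article we replace these layers by one observation about the order itself.
A \emph{$g$--table at $p$} lists an answer of $g$ to every instance that is computable
from $p$, indexed by the program that computes the instance. Let $T_g(p)$ be the set of
these tables. We show that $f\leqP g$ holds if and only if $g$--tables at $p$ can be
converted into $f$--tables at $p$, uniformly in $p$. In symbols, $T_f\preceq T_g$.
The input $p$ is now merely a parameter, and so Medvedev's elementary argument for his
lattice applies. Table~\ref{tab:dictionary} shows the resulting translation.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
logic & in the Weihrauch lattice & pointwise\\\hline
entailment & $f\leqW\pc{g}$ & $T_f\preceq T_g$\\
conjunction & $f\sqcup g$ & $T_f\oplus T_g$\\
disjunction & $\pc{f}\sqcap\pc{g}$ & $T_f\otimes T_g$\\
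implication & $\pc{g}\twoheadrightarrow\pc{f}$ & $T_g\to f$
\end{tabular}
\end{center}
\caption{Two descriptions of the algebra $\Wpt$}
\label{tab:dictionary}
\end{table}

The ingredients have a history. The idea of submitting the outputs of all programs to
$\pc{g}$ at once is taken from the proof of \cite[Proposition~7.11]{BG20}, where it yields
one direction of the law of implication. Neumann and Pauly used a similar idea
\cite[Proposition~31]{NP18}. Our contribution is to apply it at the outset, as a normal form
for all reductions, where it also yields transitivity and the lattice structure.
Of the theory of precomplete representations we retain only the padding of outputs by zeros,
which \cite{BG20} credits to Schr\"oder \cite{Sch02}. Indexed families of mass problems
have been studied by Kuyper \cite{Kuy15} and by Trotta, Valenti and de Paiva \cite{TVdP22}.
The overall pattern, in which the closed elements of a larger algebra inherit an implication,
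goes back to McKinsey and Tarski \cite{MT46}.

Section~\ref{sec:completion} recalls the definitions, and section~\ref{sec:tables} proves the
normal form. In section~\ref{sec:Brouwer} we obtain the Brouwer algebra, check that its
operations are those of \cite{BG20}, and embed the Medvedev algebra. These proofs use only
the utm- and smn-Theorems. The corollary on Jankov logic additionally uses, as in \cite{BG20},
the known theory of the Medvedev algebra. We end with a short application to the structure
of $\Wpt$.

\section{Completion and Parallelization}
\label{sec:completion}

We use the standard tuplings $\langle p,q\rangle$ and $\langle p_0,p_1,\dots\rangle$ on
Baire space, the latter with projections $\pi_k$. Prefixing $p$ with numbers is written
$np=\langle n,p\rangle$ and $nkp=\langle n,k,p\rangle$. Let $\varphi_k(p)$ be the finite or
infinite sequence that the $k$--th Turing machine writes on input $p\in\Baire$. Restricted to
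inputs with infinite output, the $\varphi_k$ form a standard G\"odel numbering of the
computable functions on Baire space \cite{Wei00}.

The finite or infinite sequence $p-1$ arises from $p$ by deleting all zeros and subtracting
$1$ from the other entries. We call
\[t[k]:=\pi_k(t)-1\]
the \emph{$k$--th row} of $t\in\Baire$. A statement such as $t[k]\in A$ with $A\In\Baire$
includes the assertion that the row is infinite. Rows can be filled by computations that
are not guaranteed to succeed.

\begin{lemma}[Filling rows]
\label{lem:rows}
Let $M(k,x)$ be the finite or infinite output of a machine $M$ on input $k\in\IN$,
$x\in\Baire$. There is a total computable $F:\Baire\to\Baire$ with $F(x)[k]=M(k,x)$ for all $k,x$.
\end{lemma}
\begin{proof}
Let the $s$--th entry of $\pi_kF(x)$ be $n+1$ if $M$ writes $n$ in step $s$ on input $(k,x)$,
and $0$ if it writes nothing in that step.
\end{proof}

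A \emph{problem} is a partial multi-valued map $f:\In X\mto Y$ between represented spaces
$(X,\delta_X)$ and $(Y,\delta_Y)$. Its values on $\dom(f)$ are non-empty. The
\emph{completion} $\overline{X}=X\cup\{\bot\}$ is represented by letting $p$ name
$\delta_X(p-1)$ if this is defined, and $\bot$ otherwise. The problem
$\overline{f}:\overline{X}\mto\overline{Y}$ agrees with $f$ on $\dom(f)$ and has the value
$\overline{Y}$ elsewhere. The \emph{parallelization} $\widehat{f}:\In X^\IN\mto Y^\IN$ applies
$f$ to each member of a sequence, and sequences are named by tuples of names.

We identify every problem with its action $\delta_Y^{-1}\circ f\circ\delta_X$ on names.
The definitions just given then say that $\pc{g}$ is the total problem
\begin{equation}
\label{eq:pc}
\pc{g}(s)=\{t\in\Baire:(\forall j)\,(s[j]\in\dom(g)\TO t[j]\in g(s[j]))\}.
\end{equation}
The \emph{coproduct} and the \emph{meet} become
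\[(f_0\sqcup f_1)(ip)=if_i(p)\quad\mbox{and}\quad
(f_0\sqcap f_1)\langle p_0,p_1\rangle=0f_0(p_0)\cup1f_1(p_1),\]
where $i\in\{0,1\}$, $p\in\dom(f_i)$ and $p_i\in\dom(f_i)$. These operations and the following
reducibilities depend only on the action on names. Hence there is no loss of generality in
taking all problems to be of type $f:\In\Baire\mto\Baire$.

\begin{definition}[Reducibilities]
Let $f,g$ be problems.
\begin{enumerate}
\item $f\leqW g$ if there are computable $H,K:\In\Baire\to\Baire$ such that
$K(p)\in\dom(g)$ and $H\langle p,r\rangle\in f(p)$ for all $p\in\dom(f)$ and $r\in g(K(p))$.
\item $f\preceq g$ if this holds with $K=\id$.
\item $f\leqP g$ if $f\leqW\pc{g}$.
\end{enumerate}
\end{definition}

Item (1) is the usual reformulation of the definition by realizers: a realizer of $g$ may be
undefined outside $\dom(g)$ and may take any prescribed correct value at a given point.
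The \emph{pointwise reducibility} $\preceq$ is clearly a preorder, and we denote its
equivalence by $\approx$. Nothing is assumed about $\leqP$, not even transitivity.

\section{Tables and the Normal Form}
\label{sec:tables}

By Lemma~\ref{lem:rows} there is a total computable $Q$ with $Q(p)[k]=\varphi_k(p)$ for all
$k,p$. This is the one question that our reductions will ask.

\begin{definition}[Tables]
For a problem $g$ we define the total problem $T_g:=\pc{g}\circ Q$. By \eqref{eq:pc},
\[t\in T_g(p)\iff(\forall k)\,(\varphi_k(p)\in\dom(g)\TO t[k]\in g(\varphi_k(p))).\]
We call such a $t$ a \emph{$g$--table at $p$}.
\end{definition}

A table contains the answer to any question to $g$, or to $\pc{g}$, that can be computed
from $p$.

\begin{lemma}[Reading tables]
\label{lem:reading}
Let $f,g$ be problems.
\begin{enumerate}
\item $f\leqW g\TO f\preceq T_g$. In particular, $f\preceq T_f$.
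\item There is a total computable $R$ such that $R(k,t)\in\pc{g}(\varphi_k(p))$ whenever
$t\in T_g(p)$ and $\varphi_k(p)$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $H$ and $\varphi_k$ witness $f\leqW g$, then $H\langle p,t[k]\rangle\in f(p)$ for all
$p\in\dom(f)$ and $t\in T_g(p)$.

(2) The smn-Theorem gives a total computable $e$ with $\varphi_{e(k,j)}(p)=\varphi_k(p)[j]$
whenever $\varphi_k(p)$ is infinite. Let the $j$--th row of $R(k,t)$ be $t[e(k,j)]$. If
$\varphi_k(p)[j]\in\dom(g)$, then this row lies in $g(\varphi_k(p)[j])$, as \eqref{eq:pc} requires.
\end{proof}

\begin{theorem}[Normal form]
\label{thm:normal}
For all problems $f,g$:
\[f\leqP g\iff T_f\preceq T_g\iff f\preceq T_g.\]
\end{theorem}
\begin{proof}
Let $H,K$ witness $f\leqW\pc{g}$. By the smn-Theorem there is a total computable $c$ with
$\varphi_{c(k)}(p)=K(\varphi_k(p))$ whenever $\varphi_k(p)\in\dom(f)$. Given $p$ and
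$t\in T_g(p)$, we use Lemma~\ref{lem:rows} to fill row $k$ by attempting to compute
\[H\langle\varphi_k(p),R(c(k),t)\rangle.\]
If $\varphi_k(p)\in\dom(f)$, then $R(c(k),t)\in\pc{g}(K(\varphi_k(p)))$, so the attempt
succeeds and the row lies in $f(\varphi_k(p))$. Hence $T_f\preceq T_g$.

Next, $T_f\preceq T_g$ implies $f\preceq T_g$, because $f\preceq T_f$. Finally,
$f\preceq T_g$ says that $f\leqW\pc{g}$ holds with $K=Q$.
\end{proof}

\begin{corollary}[Preorder]
\label{cor:preorder}
The relation $\leqP$ is a preorder that contains $\leqW$, and hence $\preceq$.
Moreover, $f\equivP T_f\equivP\pc{f}$ for every problem $f$.
\end{corollary}
\begin{proof}
It is a preorder because $\preceq$ is, and it contains $\leqW$ by
Lemma~\ref{lem:reading}~(1). Thus $f\preceq T_f\leqW\pc{f}\leqP f$ gives the last claim.
\end{proof}

\section{The Brouwer Algebra}
\label{sec:Brouwer}

We recall that a \emph{Brouwer algebra} is a bounded lattice in which for all $x,y$ there is a
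least $z$ with $x\leq y\vee z$, called the \emph{implication from $y$ to $x$}. Such a lattice
is distributive, and its implication is automatically monotone in $x$ and antitone in $y$.
As in \cite{BG20}, $\Wpt$ consists of the $\leqP$--degrees of problems together with a new top
element $\infty$, and $1$ is the degree of $\id$. Medvedev's operations on sets $A,B\In\Baire$ are
\begin{align*}
A\oplus B&:=\{\langle q,r\rangle:q\in A,\ r\in B\},\qquad A\otimes B:=0A\cup1B,\\
B\to A&:=\{\langle n,q\rangle:(\forall r\in B)\;\varphi_n\langle q,r\rangle\in A\}.
\end{align*}
For total problems $a,b$ and any problem $f$ we apply them pointwise:
\[(a\oplus b)(p):=a(p)\oplus b(p),\quad(a\otimes b)(p):=a(p)\otimes b(p),\quad
(a\to f)(p):=a(p)\to f(p).\]
The first two problems are total. The third has domain $\dom(f)$, and its values are
non-empty because $\varphi_n$ can be the projection $\langle q,r\rangle\mapsto q$.\footnote{Our
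arrow is not the compositional implication, which has the same symbol in \cite{BG20}.}
The next lemma is Medvedev's argument \cite{Med55} with a parameter.

\begin{lemma}[Pointwise laws]
\label{lem:laws}
For total problems $a,b,c$ and any problem $f$:
\begin{enumerate}
\item $a\oplus b\preceq c\iff a\preceq c$ and $b\preceq c$,
\item $f\preceq a\otimes b\iff f\preceq a$ and $f\preceq b$,
\item $(a\to f)\preceq b\iff f\preceq a\oplus b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Project in one direction and form pairs in the other.

(2) Prefix a digit in one direction and branch on it in the other.

(3) Let $p\in\dom(f)$, $s\in a(p)$ and $t\in b(p)$. If $H$ witnesses the left side, we compute
$\langle n,q\rangle=H\langle p,t\rangle$ and output $\varphi_n\langle q,s\rangle\in f(p)$.
If $H$ witnesses the right side, we fix a program $n$ for
$\langle\langle p,t\rangle,s\rangle\mapsto H\langle p,\langle s,t\rangle\rangle$ and output
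$\langle n,\langle p,t\rangle\rangle\in(a\to f)(p)$.
\end{proof}

A table for a coproduct is just a pair of tables.

\begin{lemma}[Coproducts]
\label{lem:coproducts}
$T_{f_0\sqcup f_1}\approx T_{f_0}\oplus T_{f_1}$ for all problems $f_0,f_1$.
\end{lemma}
\begin{proof}
From $f_i\leqW f_0\sqcup f_1$ we get $T_{f_i}\preceq T_{f_0\sqcup f_1}$ by
Corollary~\ref{cor:preorder} and Theorem~\ref{thm:normal}, and hence
$T_{f_0}\oplus T_{f_1}\preceq T_{f_0\sqcup f_1}$. For the converse, let $d$ be total computable
such that $\varphi_k(p)=iq$ implies $\varphi_{d(k)}(p)=q$. Given $p$ and tables
$t_i\in T_{f_i}(p)$, we fill row $k$ as follows: wait for the first digit $i$ of $\varphi_k(p)$
and, if $i\leq1$, write $i$ followed by $t_i[d(k)]$. If
$\varphi_k(p)=iq\in\dom(f_0\sqcup f_1)$, then this row lies in $if_i(q)$, as required.
\end{proof}

The theorem of Brattka and Gherardi can now be read off.

\begin{theorem}[Brouwer algebra]
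\label{thm:Brouwer}
$\Wpt$ is a Brouwer algebra with bottom $1$ and top $\infty$. For problems $f,g$, the supremum
is $f\sqcup g$, the infimum is $T_f\otimes T_g$, and the implication from $g$ to $f$ is $T_g\to f$.
\end{theorem}
\begin{proof}
For all problems $f,g,h$, Theorem~\ref{thm:normal} and Lemmas~\ref{lem:laws} and
\ref{lem:coproducts} give
\begin{alignat*}{2}
f\sqcup g\leqP h&\iff T_f\oplus T_g\preceq T_h&&\iff f\leqP h\mbox{ and }g\leqP h,\\
(T_g\to f)\leqP h&\iff f\preceq T_g\oplus T_h&&\iff f\leqP g\sqcup h.
\end{alignat*}
This settles supremum and implication. Likewise, $h$ is a lower bound of $f$ and $g$ if and
only if $h\preceq T_f\otimes T_g$. So $T_f\otimes T_g$ is a lower bound, and it is the greatest
one by Corollary~\ref{cor:preorder}. Every computable problem $f$ satisfies $f\preceq T_h$ for
all $h$, so $1$ is the bottom.

Attaching $\infty$ leaves these suprema, infima and implications unchanged. The implication
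from $\infty$ to any degree is $1$. The implication from a problem $g$ to $\infty$ is $\infty$,
since the supremum of two problems is never $\infty$.
\end{proof}

It remains to compare notation. In \cite[Theorem~8.5]{BG20} the infimum and the implication
are given as $f\,\pc{\sqcap}\,g:=\pc{f}\sqcap\pc{g}$ and
$(g\Rrightarrow f):=(\pc{g}\twoheadrightarrow\pc{f})$. For total problems $F,G$ the
\emph{multiplicative implication} is
\[(G\twoheadrightarrow F)(p):=\{\langle n,k,q\rangle:\varphi_k(p)\in\Baire\mbox{ and }
(\forall r\in G(\varphi_k(p)))\;\varphi_n\langle q,r\rangle\in F(p)\}.\]
If an argument is $\infty$, the conventions of \cite{BG20} give the lattice operations and the
implications found above. (The nowhere defined problem used there is computable, so it has
degree $1$.)

\begin{proposition}[Agreement of operations]
\label{prop:agreement}
For all problems $f,g$ we have $f\,\pc{\sqcap}\,g\equivP T_f\otimes T_g$ and
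$(g\Rrightarrow f)\equivP(T_g\to f)$. Hence
$(\Wpt,\leqP,\pc{\sqcap},\sqcup,\Rrightarrow,1,\infty)$ is a Brouwer algebra.
\end{proposition}
\begin{proof}
Put $F:=\pc{f}$ and $G:=\pc{g}$. Clearly $F\sqcap G\leqW F$ and $F\sqcap G\leqW G$, so
$F\sqcap G$ is a lower bound of $f$ and $g$. It is the infimum, since
$T_f\otimes T_g\leqW F\sqcap G$ via $p\mapsto\langle Q(p),Q(p)\rangle$.

Since $f\equivP F$, Theorem~\ref{thm:Brouwer} gives $(T_g\to f)\equivP(T_g\to F)$. So it suffices
to show $(T_g\to F)\approx(G\twoheadrightarrow F)$. Fix $u$ with $\varphi_u=Q$. If
$\langle n,q\rangle\in(T_g\to F)(p)$, then $\langle n,u,q\rangle\in(G\twoheadrightarrow F)(p)$.
Conversely, fix a program $m$ for
$\langle\langle n,k,q\rangle,t\rangle\mapsto\varphi_n\langle q,R(k,t)\rangle$. If
$x\in(G\twoheadrightarrow F)(p)$, then $\langle m,x\rangle\in(T_g\to F)(p)$ by
Lemma~\ref{lem:reading}~(2).
\end{proof}

We also recover the two consequences drawn in \cite[Theorem~8.8, Corollary~8.9]{BG20}.
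For $A,B\In\Baire$ one writes $A\leqM B$ if some computable function maps all of $B$ into $A$.
The degrees of $\leqM$ form the \emph{Medvedev algebra} $\MM$, with supremum $\oplus$, infimum
$\otimes$, implication $\to$, bottom $\Baire$ and top $\emptyset$ \cite{Med55,Sor96}. As in
\cite{BG11}, let $c_A$ be the total problem with constant value $A\neq\emptyset$, and let
$c_\emptyset:=\infty$.

\begin{theorem}[Medvedev embedding]
\label{thm:Medvedev}
The map $A\mapsto c_A$ induces an embedding of Brouwer algebras $\MM\to\Wpt$.
\end{theorem}
\begin{proof}
Let $A,B\neq\emptyset$. We have $c_A\preceq T_{c_A}$, and filling all rows with a given element
of $A$ shows $T_{c_A}\preceq c_A$. Therefore
\[c_A\leqP c_B\iff c_A\preceq c_B\iff A\leqM B,\]
where the last step fixes a computable $p$ in one direction and ignores $p$ in the other.
By Lemma~\ref{lem:laws} the pointwise operations respect $\approx$ on total problems. Hence
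\[T_{c_A\sqcup c_B}\approx c_{A\oplus B},\qquad T_{c_A}\otimes T_{c_B}\approx c_{A\otimes B},
\qquad(T_{c_B}\to c_A)\approx c_{B\to A},\]
and all three operations are preserved. The problem $c_{\Baire}$ is computable. Finally,
$\emptyset$ is alone in its Medvedev degree and obeys the same rules as $\infty$: we have
$(\emptyset\to A)=\Baire$ for all $A$, and $(B\to\emptyset)=\emptyset$ for $B\neq\emptyset$.
\end{proof}

In a Brouwer algebra, conjunction is interpreted by the supremum, disjunction by the infimum,
and the negation of $x$ by the implication from $x$ to the top. The \emph{theory} of the algebra
is the set of propositional formulas that always evaluate to the bottom. It contains
intuitionistic logic and is closed under substitution and modus ponens. \emph{Jankov logic} is
the least such set that contains $\neg P\vee\neg\neg P$. It is known that the theory of $\MM$ is
Jankov logic (Medvedev, Jankov, Sorbi; see \cite[Corollary~6.4]{Sor96}).

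\begin{corollary}[Jankov logic]
The theory of $\Wpt$ is Jankov logic.
\end{corollary}
\begin{proof}
We have $\neg\infty=1$ and $\neg x=\infty$ for $x\neq\infty$. So one of $\neg x$ and
$\neg\neg x$ is $1$, and the theory contains Jankov logic. By Theorem~\ref{thm:Medvedev} it is
contained in the theory of $\MM$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The formula $T_g=\pc{g}\circ Q$ explains the roles of the two operators. Parallelization allows
us to ask all computable questions at once, and completion makes the illegal ones harmless.
Once no question has to be chosen, only Medvedev's calculus remains.

The normal form is also convenient for structural questions. Brattka and Gherardi ask in
\cite[Section~9]{BG20} whether $\Wpt$ has a second smallest degree and whether it is isomorphic
to $\MM$. Both answers are negative. For the pointed Weihrauch degrees, the analogue of the
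first answer follows from their density \cite{LMPSV23}.

\begin{proposition}[No second smallest degree]
There is no least degree strictly above $1$ in $\Wpt$. In particular, $\Wpt$ and $\MM$ are not
isomorphic.
\end{proposition}
\begin{proof}
Let $f$ be a problem that is not of degree $1$. Then $f$ is not computable, so for each $e$
there is a $p_e\in\dom(f)$ with $\varphi_e(p_e)\notin f(p_e)$. Choose $q$ computable from no
$p_e$, and $r$ not computable from $q$. Let $g$ have domain $\{q\}$ and value $\{r\}$.
Since $Q(q)\in T_{\id}(q)$, we have $g\not\preceq T_{\id}$, so $g$ is strictly above $1$.
Also, $T_g(p_e)=\Baire$ for all $e$. If $H$ witnessed $f\preceq T_g$, then a program $e$ for
$p\mapsto H\langle p,p\rangle$ would satisfy $\varphi_e(p_e)\in f(p_e)$. Hence
$f\not\leqP g$, and neither $f$ nor $\infty$ is least above $1$. In $\MM$, the set of
non-computable sequences is least among the degrees strictly above the bottom.
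\end{proof}

\end{document}
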